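\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\W}{\mathsf W}
\newcommand{\F}{\mathsf F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\alg}{\mathrm{alg}}

\title[Genomes of cyclic extensions]{Genomes of cyclic extensions of degree $p^n$ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The genome of a cyclic extension of degree $p^n$ records which of its layers are wild and which are ferocious. Xiao and Zhukov asked which genomes occur over a given complete discretely valued field. For a field of characteristic $0$ with imperfect residue field and absolute ramification index $e$, we prove that all $2^n$ genomes occur when $e>(p-1)p^{2n-2}$, and that this bound is sharp. They also all occur when the field contains a primitive $p^n$th root of unity.
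\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a complete discretely valued field whose residue field is imperfect of characteristic $p$. A ramified extension of $K$ of degree $p$ either enlarges the value group, and is called wild, or enlarges the residue field inseparably, and is called ferocious. In which orders can the two kinds be stacked to form a cyclic extension of degree $p^n$? This is a question of Xiao and Zhukov \cite[Question 11.1.3]{XZ}.

In characteristic $p$, Srimathy has shown that every order is possible \cite{srimathy}. In characteristic $0$ the answer depends on $K$. Miki bounded the degree of a ferocious cyclic extension of $K$ \cite{miki}, and Kurihara found a class of fields, those of type II, over which the degree of a totally ramified cyclic $p$-extension is bounded too \cite{kurihara}. For constructions of cyclic extensions of small degree see Vostokov and Zhukov \cite{VZ}, and for the ramification of purely ferocious ones see Wewers \cite{wewers}.

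Here we work in characteristic $0$, and find how large the absolute ramification index must be for every order to be possible. The bound does not depend on the type of $K$.

\subsection{Local fields}
From now on $K$ has characteristic $0$, and its residue field $\overline K$ is imperfect of characteristic $p$. Let $v$ be the valuation on an algebraic closure $K^\alg$ with $v(K^\times)=\bZ$, and put $e=v(p)$. We keep this normalization on all extensions of $K$. A {\em frame} of a finite extension $M$ of $K$ is a pair $(\pi,t)$, where $\pi$ is a uniformizer of $M$ and $t\in M$ is a unit whose residue is not a $p$th power in $\overline M$.

\subsection{Genomes}
An extension $M'/M$ of degree $p$ has {\em type} $\W$ if its ramification index is $p$, and {\em type} $\F$ if its residue extension is purely inseparable of degree $p$. Let $T=T_1\cdots T_n$ be a word in the letters $\W,\F$. A cyclic extension $L/K$ of degree $p^n$, with intermediate fields
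\[K=K_0\subset K_1\subset\cdots\subset K_n=L,\]
has {\em genome} $T$ if $K_j/K_{j-1}$ has type $T_j$ for every $j$. When such an extension exists, we say that $T$ {\em occurs} over $K$.

Let $f_i$ be the number of letters $\F$ among $T_1,\dots,T_i$, and put $f=f_n$.

\subsection{Special polynomials}\label{poly}
Let the two letters act on pairs by
\[\W(\pi,t)=(\pi t,\;t^p),\qquad \F(\pi,t)=(\pi^p,\;t+\pi).\]
Starting from $(\pi_0,t_0)=(\pi,t)$, define $(\pi_i,t_i)=T_i(\pi_{i-1},t_{i-1})$ and
\[\Phi_T(\pi,t)=\begin{cases}\pi_n&\mbox{if }T_n=\W,\\ t_n&\mbox{if }T_n=\F.\end{cases}\]
This is a polynomial in $\pi,t$ with integer coefficients. For example,
\[\Phi_{\F\W\F}(\pi,t)=(t+\pi)^p+\pi^p(t+\pi).\]
If $(\pi,t)$ is a frame, then $v(t_i)=0$ and $v(\pi_i)=p^{f_i}v(\pi)$.

\subsection{Main Results}

\begin{theorem}\label{main}
Let $n\geq 1$. If
\begin{equation}\label{bound}
e>(p-1)p^{2n-2},
\end{equation}
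then every word of length $n$ occurs over $K$.

Conversely, suppose that $[\overline K:\overline K^p]=p$, that $p\nmid e$ and that $n\geq2$. If every word of length $n$ occurs over $K$, then \eqref{bound} holds.
\end{theorem}

Roots of unity make the hypothesis \eqref{bound} unnecessary, and they make the extensions explicit.

\begin{theorem}\label{kummer}
Suppose that $K$ contains a primitive $p^n$th root of unity, and let $(\pi,t)$ be a frame of $K$. For every word $T$ of length $n$, the extension of $K$ generated by a $p^n$th root of $\Phi_T(\pi,t)$ is cyclic of degree $p^n$ with genome $T$.
\end{theorem}

A word with few letters $\F$ occurs under a weaker hypothesis on $e$. Put $\kappa_2=5$, $\kappa_3=2$, and $\kappa_p=1$ for $p\geq5$.

\begin{theorem}\label{single}
A word of length $n\geq2$ with $f$ letters $\F$ occurs over $K$ whenever $e>\kappa_p(p-1)p^{n+f-2}$.
\end{theorem}

\begin{remark}
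Theorem \ref{kummer} applies to some fields with $e=(p-1)p^{n-1}$. Hence the condition $p\nmid e$ cannot be dropped from the second half of Theorem \ref{main}. Our results also do not decide every individual word over a field that fails \eqref{bound}. That part of the question of Xiao and Zhukov remains open.
\end{remark}

\subsection{Outline}
In \S\ref{radical} we show that a tower has genome $T$ as soon as it contains sufficiently good approximations to the successive $p$th roots of $\Phi_T(\pi,t)$. The point of the polynomials $\Phi_T$ is that the precision required is small. In \S\ref{cyclic} we construct cyclic towers that contain such approximations. The first $n-1$ layers are lifted from characteristic $p$ by the method of Krasner and Deligne \cite{deligne}, which Hattori has extended to imperfect residue fields \cite{hattori}. We prove directly the case that we need. The last layer is outside the range of that method, and comes from a calculation in the Brauer group. In \S\ref{ram} we prove the second half of Theorem \ref{main}, and in \S\ref{app} we specialize to two-dimensional local fields.

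\section{Approximate radical towers}\label{radical}
For nonzero $\alpha,\beta\in K^\alg$ and $c>0$, write
\[\alpha\sim_c\beta\quad\mbox{if}\quad v(\alpha/\beta-1)\geq c,\]
and write $\alpha\sim\beta$ if this holds for some $c>0$. We use three elementary rules.
\begin{enumerate}[label=(R\arabic*)]
\item The relation $\sim_c$ is an equivalence relation that respects products and quotients.
\item If $\alpha\sim_c\alpha'$, $\beta\sim_c\beta'$ and $v(\alpha)\neq v(\beta)$, then $\alpha+\beta\sim_c\alpha'+\beta'$.
\item If $v(\alpha)\neq v(\beta)$ and $c\leq e$, then $(\alpha+\beta)^p\sim_c\alpha^p+\beta^p$.
\end{enumerate}

The precision required by a word $T$ of length $n$ is measured by
\[\rho(T)=\sum_{i\,:\,T_iT_{i+1}=\W\F}p^{f_i}.\]

\begin{lemma}\label{rho}
We have $\rho(T)<p^f/(p-1)$ and $\rho(T)\leq p^{n-2}$. If $T_n=\W$, then $\rho(T)\leq p^{n-3}$.
\end{lemma}
\begin{proof}
We may assume that the sum has $h\geq1$ terms. Their exponents are distinct and less than $f$. This gives the first inequality, and also $\rho(T)\leq hp^{f-1}\leq p^{f+h-2}$. Counting letters, $f+h\leq n$, and $f+h\leq n-1$ if $T_n=\W$.
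\end{proof}

The next lemma treats one layer.

\begin{lemma}\label{step}
Let $M/K$ be finite, let $(\pi,t)$ be a frame of $M$, and let $T$ be a word of length $n\geq1$. Suppose that $\rho(T)v(\pi)<c\leq e$, and put $c'=c-\rho(T)v(\pi)$. Let $M'/M$ have degree at most $p$, and suppose that $y\in M'$ satisfies
\[y^p\sim_c\Phi_T(\pi,t).\]
Then $M'/M$ has degree $p$ and type $T_1$. If $n\geq2$, then $M'$ has a frame $(\pi',t')$ with
\[y\sim_{c'}\Phi_{T_2\cdots T_n}(\pi',t').\]
\end{lemma}
\begin{proof}
In the notation of \S\ref{poly}, define for $1\leq i\leq n$
\[(x_i,w_i)=\begin{cases}(\pi_i,t_{i-1})&\mbox{if }T_i=\W,\\ (t_i,\pi_{i-1})&\mbox{if }T_i=\F.\end{cases}\]
The two entries of $(\pi_i,t_i)$ are $x_i$ and $w_i^p$. Hence $x_n=\Phi_T(\pi,t)$ and
\[x_{i+1}=\begin{cases}x_iw_i^p&\mbox{if }T_{i+1}=\W,\\ x_i+w_i^p&\mbox{if }T_{i+1}=\F.\end{cases}\]
Put $\xi_n=y$, and define $\xi_{n-1},\dots,\xi_1\in M'$ by solving
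\begin{equation}\label{xi}
\xi_{i+1}=\begin{cases}\xi_iw_i&\mbox{if }T_{i+1}=\W,\\ \xi_i+w_i&\mbox{if }T_{i+1}=\F.\end{cases}
\end{equation}
We claim that
\[\xi_i^p\sim_{c_i}x_i,\qquad\mbox{where }c_i=c-\sum_{j\geq i\,:\,T_jT_{j+1}=\W\F}v(\pi_j).\]
Note that $0<c'=c_1\leq c_i\leq e$. The claim holds for $i=n$. Assume it for $i+1$. If $T_{i+1}=\W$, it follows for $i$ from (R1). If $T_{i+1}=\F$, then $x_{i+1}$ and $\xi_{i+1}$ are units and $w_i$ is integral. So $\xi_i^p\equiv\xi_{i+1}^p-w_i^p\pmod p$, which gives $v(\xi_i^p-x_i)\geq c_{i+1}$. The claim follows, because $v(x_i)$ is $v(\pi_i)$ when $T_i=\W$ and is $0$ when $T_i=\F$.

If $T_1=\W$, then $\xi_1^p\sim\pi t$, so $v(\xi_1)=v(\pi)/p$. Thus $M'/M$ has degree $p$ and type $\W$, and $(\pi',t')=(\xi_1,t)$ is a frame of $M'$. If $T_1=\F$, then $\xi_1^p\sim t+\pi$, so the residue of $\xi_1$ is a $p$th root of $\bar t$. Thus $M'/M$ has degree $p$ and type $\F$. The $p$th powers in $\overline{M'}$ lie in $\overline M$, so $(\pi',t')=(\pi,\xi_1)$ is a frame of $M'$.

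Now put $(\pi_1',t_1')=(\pi',t')$ and $(\pi_i',t_i')=T_i(\pi_{i-1}',t_{i-1}')$ for $2\leq i\leq n$. The relations
\begin{equation}\label{frob}
(\pi_i')^p\sim_{c'}\pi_i,\qquad (t_i')^p\sim_{c'}t_i
\end{equation}
hold for $i=1$, and therefore for all $i$ by (R1)--(R3). Let $x_i'$ and $z_i'$ be the entries of $(\pi_i',t_i')$ in the positions that $x_i$ and $w_i^p$ occupy in $(\pi_i,t_i)$. Then $x_1'=\xi_1$ and $z_1'=w_1$. For $i\geq2$, the element $z_i'$ is $(t_{i-1}')^p$ if $T_i=\W$ and $(\pi_{i-1}')^p$ if $T_i=\F$. So $z_i'\sim_{c'}w_i$ by \eqref{frob}.

Finally, $x_{i+1}'$ is $x_i'z_i'$ if $T_{i+1}=\W$ and $x_i'+z_i'$ if $T_{i+1}=\F$, and $v(x_i')\neq v(z_i')$. Comparing with \eqref{xi} and using (R1) and (R2), we get $x_i'\sim_{c'}\xi_i$ for all $i$. The case $i=n$ is the last assertion.
\end{proof}

Fix a frame $(\pi,t)$ of $K$. For a word $T$ of length $n$, call $x\in K^\times$ a {\em $T$-radicand} if
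\[x\in\Phi_S(\pi,t)^a\,(K^\times)^{p^n},\]
where $a$ is an integer prime to $p$ and $S$ is either $T$ or the longer word $T\W$. In both cases $\rho(S)=\rho(T)$.

\begin{proposition}\label{tower}
Let $T$ have length $n$. Suppose that $0<c\leq e$ and $\rho(T)\leq(1-1/p)c$. Let $1\leq r\leq n$, and let $K=K_0\subseteq\cdots\subseteq K_r$ be a tower whose layers have degree at most $p$. Suppose that there are $y_j\in K_j$ such that $y_0$ is a $T$-radicand and, for $1\leq j\leq r$,
\[y_j^p\sim_c y_{j-1}\ \mbox{ if }j<n,\qquad y_j^p\sim y_{j-1}\ \mbox{ if }j=n.\]
Then $K_j/K_{j-1}$ has degree $p$ and type $T_j$ for $1\leq j\leq r$.
\end{proposition}
\begin{proof}
Inverting $a$ modulo $p^n$, write $\Phi_S(\pi,t)=y_0^{a'}b^{p^n}$ with $a'\in\bZ$ and $b\in K^\times$. After replacing each $y_j$ by $y_j^{a'}b^{p^{n-j}}$, we may assume that $y_0=\Phi_S(\pi,t)$.

Let $S^{(j)}$ be $S$ with its first $j$ letters removed. Let $0\leq j<r$. Assume inductively that the first $j$ layers are as stated, and that $K_j$ has a frame $(\varpi,\tau)$ with
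\[y_j\sim_{c/p^j}\Phi_{S^{(j)}}(\varpi,\tau).\]
Since $v(\varpi)=p^{f_j-j}$, we have
\[\rho(S^{(j)})v(\varpi)\leq\frac{\rho(T)}{p^j}\leq\frac{c}{p^j}-\frac{c}{p^{j+1}}.\]
If $j+1<n$, apply Lemma \ref{step} to $y_{j+1}$ with precision $c/p^j$. It gives the type of $K_{j+1}/K_j$ and the inductive hypothesis for $j+1$. If $j+1=n$, then $S^{(j)}$ is $T_n$ or $T_n\W$, so $\rho(S^{(j)})=0$. Lemma \ref{step} then applies with any sufficiently small positive precision, and gives the type of the last layer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
The hypothesis implies $e\geq(p-1)p^{n-1}$. By Lemma \ref{rho}, $\rho(T)\leq p^{n-2}\leq(1-1/p)e$. Apply Proposition \ref{tower} with $c=e$, $y_0=\Phi_T(\pi,t)$, $y_j^p=y_{j-1}$ and $K_j=K(y_j)$. The extension $K_n/K$ is cyclic by Kummer theory.
\end{proof}

\section{Cyclic towers}\label{cyclic}
In this section $n\geq2$, and we put
\[k=n-1,\qquad q=p^k,\qquad u=p^{k-1},\qquad G=q^{-1}\bZ/\bZ.\]
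A character of a field $M$ means a continuous homomorphism from its absolute Galois group to $\bQ/\bZ$. For a character $\chi$ and $x\in M^\times$, let $(\chi,x)\in\Br(M)$ be the class of the cyclic algebra. This symbol is bilinear, and it vanishes exactly when $x$ is a norm from the field cut out by $\chi$. Every class split by that field has the form $(\chi,b)$. See \cite[Chapter XIV, \S1]{serre}.

\subsection{A model in characteristic $p$}
Let $E_0$ be a Laurent series field over $\bF_p$. Choose a totally ramified extension $E_k/E_0$ with Galois group $G$ and upper ramification breaks $1,p,\dots,p^{k-1}$. The Witt vector $(\varpi^{-1},0,\dots,0)$, with $\varpi$ a uniformizer of $E_0$, defines one \cite{thomas}. Let $E_j$ be the fixed field of $p^jG$, and write $E_k=\bF_p((Y))$. Define power series in $Y$ by
\[A_g=g(Y)\quad(g\in G),\qquad N_j=\prod_{g\in p^jG}A_g\quad(0\leq j\leq k).\]
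Then $N_j$ is a uniformizer of $E_j$.

For $g\neq0$, let $s(g)\geq1$ be the order in $Y$ of $A_g/Y-1$, and let $\ell$ be the largest $s(g)$. So $\ell$ is the last lower break and $u$ is the last upper break. By \cite[Chapter IV, \S3]{serre},
\begin{equation}\label{herbrand}
\ell+\sum_{g\neq0}s(g)=qu.
\end{equation}
If $k=1$, then $\ell=1$. If $k\geq2$, then
\begin{equation}\label{ell}
\ell\geq p^{k-1}(p^{k-1}-p^{k-2})\geq(1-1/p)q.
\end{equation}

We need the following congruence, which is familiar from the theory of the field of norms \cite{wintenberger}:
\begin{equation}\label{norms}
N_{j-1}/N_j^p\equiv1\pmod{Y^{(1-1/p)q}}\qquad(1\leq j\leq k).
\end{equation}
To see it, write $N_j^p+\sum_{i=1}^{p-1}b_iN_j^i=N_{j-1}$ with $b_i\in E_{j-1}$. The break $l$ of $E_j/E_{j-1}$ is at least $p^{j-1}$, and the different has exponent $(p-1)(l+1)$. The nonzero terms $ib_iN_j^{i-1}$ have distinct orders in $E_j$, and their sum generates the different. So each $b_iN_j^{i-p}$ has order at least $(p-1)l$ in $E_j$. Its order in $Y$ is therefore at least $(p-1)p^{k-1}$.

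The minimal polynomial of $Y$ over $E_0=\bF_p((N_0))$ is $P(N_0,Z)$, where
\[P(X,Z)=Z^q+X\sum_{i=1}^{q-1}a_i(X)Z^i+(-1)^qX,\qquad a_i\in\bF_p[[X]].\]

\subsection{Specializing the model}
Lift the $a_i$ to $\bZ_p[[X]]$. This lifts $P$, by the same formula. Each of $A_g$ and $N_j$ lies in $Y^d(1+Y\bF_p[[Y]])$ for some $d\geq1$, and we lift it to $Y^d(1+Y\bZ_p[[Y]])$. We keep the same names for the lifts. If two series $A,B$ of this shape have the same reduction modulo $p$, then
\begin{equation}\label{lift}
A(y)\sim_eB(y)\qquad\mbox{for all nonzero $y\in K^\alg$ with }v(y)>0.
\end{equation}

Let $m>0$ be a rational number with $um<e$, and put $\mu=m/q$. By \eqref{herbrand}, $\ell\mu\leq um<e$. Let $C_m$ be the set of $y\in K^\alg$ with $v(y)=\mu$, modulo the equivalence relation
\[v(y/y'-1)>\ell\mu.\]
The maps $y\mapsto A_g(y)$ respect this relation, and by \eqref{lift} they define an action of $G$ on $C_m$. The action is free, because for $g\neq g'$
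\begin{equation}\label{distance}
v\bigl(A_{g'}(y)/A_g(y)-1\bigr)=s(g'-g)\mu\leq\ell\mu.
\end{equation}
It commutes with the action of $\Gal(K^\alg/K)$.

\begin{lemma}\label{orbit}
Let $x,y\in K^\alg$ satisfy $v(x)=m$, $v(y)=\mu$ and $v(N_0(y)/x-1)>um$. For each $g\in G$, the class of $A_g(y)$ in $C_m$ contains exactly one root of $P(x,Z)$. These are all the roots.
\end{lemma}
\begin{proof}
The coefficient of $Z^i$ in $P(N_0,Z)-\prod_g(Z-A_g)\in\bZ_p[[Y]][Z]$ is divisible by $pY^{q-i}$. The coefficients of $P(x,Z)-P(N_0(y),Z)$ have valuation at least $v(x-N_0(y))>m+um$. Hence
\[P(x,Z)=\prod_{g\in G}(Z-A_g(y))+\sum_{i<q}d_iZ^i,\qquad v(d_i)+i\mu>m+um.\]
Fix $g$ and substitute $Z=A_g(y)(1+\delta U)$, where $v(\delta)=\ell\mu+\varepsilon$ with $\varepsilon>0$. By \eqref{distance} and \eqref{herbrand}, the product becomes $\gamma Q(U)$, where $v(\gamma)=m+um+\varepsilon$ and $Q$ is an integral polynomial with reduction $U$. For small $\varepsilon$, the remaining sum becomes a polynomial in $U$ whose coefficients have valuation greater than $v(\gamma)$. Thus $\gamma^{-1}P(x,Z)$ also reduces to $U$, and so it has a root with $v(U)>0$.

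We have found a root in each of $q$ distinct classes, and $P(x,Z)$ has degree $q$.
\end{proof}

Let $v(x)=m$. By Weierstrass preparation, there is a $y$ with $v(y)=\mu$ and $N_0(y)=x$. So the roots of $P(x,Z)$ are distinct, and they represent a single $G$-orbit
\[\Omega(x)\subset C_m.\]
If $x$ lies in a finite extension $M$ of $K$, then $\Gal(K^\alg/M)$ preserves $\Omega(x)$ and commutes with $G$. It therefore acts on $\Omega(x)$ through a character $\chi_x$ of $M$ with values in $G$. This definition is compatible with enlarging $M$.

\begin{lemma}\label{chi}
Let $M/K$ be finite, and let $x\in M$ satisfy $v(x)=m>0$ and $um<e$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\chi_x,x)=0$.
\item If $x'\in M$ and $v(x'/x-1)>um$, then $\chi_{x'}=\chi_x$.
\item If $z\in M$ and $z^p=x$, then $\chi_z=\chi_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each root of $P(x,Z)$ generates the field cut out by $\chi_x$, and the product of all the roots is $x$. Grouping the roots into Galois orbits shows that $x$ is a norm from that field. This is (a).

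For (b), choose $y$ with $N_0(y)=x$. Lemma \ref{orbit} applies to both $(x,y)$ and $(x',y)$, so $\Omega(x')=\Omega(x)$.

For (c), note that $v(\alpha^p-1)\geq\min\{pv(\alpha-1),e\}$ for integral $\alpha$. So $y\mapsto y^p$ induces a map $C_{m/p}\to C_m$. This map commutes with the Galois action. It commutes with $G$ because $A_g(y)^p\sim_eA_g(y^p)$. If $N_0(y)=z$, then $N_0(y^p)\sim_ex$, and Lemma \ref{orbit} puts the class of $y^p$ in $\Omega(x)$. We obtain a bijection $\Omega(z)\to\Omega(x)$ that respects both actions.
\end{proof}

\begin{lemma}\label{roots}
Let $x\in K$ satisfy $v(x)=m>0$ and $um<e$. Put $c=(1-1/p)m$, and let $K_j$ be the field cut out by $p^{k-j}\chi_x$ for $0\leq j\leq k$. Then there are $y_j\in K_j$ with $y_0=x$ and $y_j^p\sim_cy_{j-1}$ for $1\leq j\leq k$.
\end{lemma}
\begin{proof}
Choose $y$ with $N_0(y)=x$, and let $\eta_g$ be the root of $P(x,Z)$ in the class of $A_g(y)$. Put
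\[y_j=\prod_{g\in p^jG}\eta_g.\]
Then $y_j\in K_j$ and $y_0=x$. Since $c<m<e$, the congruence \eqref{norms} gives
\[N_j(y)^p\sim_cN_{j-1}(y).\]
If $k\geq2$, then $\ell\mu\geq c$ by \eqref{ell}. So $y_j\sim_cN_j(y)$ for all $j$, and the result follows. If $k=1$, then $v(y_1/N_1(y)-1)>m/p$. So $y_1^p\sim_mN_1(y)^p\sim_cN_0(y)=y_0$.
\end{proof}

\subsection{The last layer}
We use Albert's criterion \cite{albert}. Over a field that contains a primitive $p$th root of unity $\zeta$, a character $\chi$ of $p$-power order is divisible by $p$ if and only if $(\chi,\zeta)=0$.

\begin{lemma}\label{last}
Let $x\in K$ satisfy $v(x)=m>0$ and $(p-1)um<e$. Then $K$ has a character $\psi$ with $p\psi=\chi_x$ and $(\psi,x)=0$.
\end{lemma}
\begin{proof}
First work over $M=K(\zeta)$. We have $v(\zeta-1)=e/(p-1)>um$, so $\chi_{\zeta x}=\chi_x$ by Lemma \ref{chi}(b). By Lemma \ref{chi}(a), both $(\chi_x,x)$ and $(\chi_x,\zeta x)$ vanish. Hence $(\chi_x,\zeta)=0$, and $\chi_x=p\psi_0$ for some character $\psi_0$ of $M$.

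Let $z^p=x$. Over $M(z)$, parts (c) and (a) of Lemma \ref{chi} give
\[(\psi_0,x)=(p\psi_0,z)=(\chi_z,z)=0.\]
For $b\in M^\times$, let $\theta_b$ be the Kummer character that cuts out $M(b^{1/p})$. Since $M(z)$ splits $(\psi_0,x)$, there is a $b\in M^\times$ with $(\psi_0,x)=(\theta_x,b)$. By skew-symmetry \cite[Chapter XIV, \S2]{serre}, this class equals $-(\theta_b,x)$. So $\psi_1=\psi_0+\theta_b$ satisfies $p\psi_1=\chi_x$ and $(\psi_1,x)=0$ over $M$.

The degree $[M:K]$ is prime to $p$. Choose an integer $d$ with $d[M:K]\equiv1\pmod q$, and put $\psi=d\,\Cor_{M/K}(\psi_1)$. Then $p\psi=\chi_x$ over $K$, and $(\psi,x)=0$ by the projection formula.
\end{proof}

\begin{proposition}\label{exist}
Let $T$ be a word of length $n\geq2$. Suppose that there is a $T$-radicand $x$ whose valuation $m$ is positive and satisfies
\[\rho(T)\leq(1-1/p)^2m,\qquad (p-1)p^{n-2}m<e.\]
Then $T$ occurs over $K$.
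\end{proposition}
\begin{proof}
Take $c$, $K_j$ and $y_j$ from Lemma \ref{roots}, for $0\leq j\leq n-1$. By Proposition \ref{tower} with $r=n-1$, these layers have degree $p$ and types $T_1,\dots,T_{n-1}$. In particular, $\chi_x$ has order $p^{n-1}$. The character $\psi$ of Lemma \ref{last} therefore cuts out a cyclic extension $K_n/K$ of degree $p^n$ that contains $K_{n-1}$. Moreover, $x$ is the norm of some $y_n\in K_n$.

Every nontrivial subextension of $K_n/K$ contains the ramified extension $K_1/K$. So $\Gal(K_n/K)$ is its own inertia group. It follows that sending $\sigma$ to the residue of $\sigma(y_n)/y_n$ is a homomorphism from this $p$-group to $\overline{K_n}^{\times}$, and such a homomorphism is trivial. Hence
\[y_n^{p^n}\sim x\sim y_{n-1}^{p^{n-1}}.\]
The residue of $y_n^p/y_{n-1}$ is thus a root of unity of $p$-power order, so $y_n^p\sim y_{n-1}$. Now apply Proposition \ref{tower} with $r=n$.
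\end{proof}

\subsection{Choosing the radicand}

\begin{proof}[Proof of the first half of Theorem \ref{main}]
Let $n\geq2$. If $T_n=\F$, take $x=\pi^{p^n}\Phi_T(\pi,t)$, so that $m=p^n$. If $T_n=\W$, take $x=\pi^{p^n}\Phi_T(\pi,t)^{-1}$, so that $m=p^n-p^f\geq p^{n-1}$. In both cases, Lemma \ref{rho} gives
\[\rho(T)\leq m/p^2\leq(1-1/p)^2m.\]
Since $m\leq p^n$, the other inequality of Proposition \ref{exist} follows from \eqref{bound}.

The case $n=1$ is classical; compare \cite[Chapter III, \S2]{FV}. Let $\lambda^p-\lambda=\alpha$, where $\alpha$ is $\pi^{-1}$ or $t\pi^{-p}$. Then $K(\lambda)/K$ has degree $p$ and type $\W$ or $\F$, respectively. Since $v(\lambda)\geq-1$ and $e>p-1$, the polynomial $(\lambda+Z)^p-(\lambda+Z)-\alpha$ is integral with reduction $Z^p-Z$. By Hensel's lemma it splits over $K(\lambda)$, so $K(\lambda)/K$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
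The integer $\kappa_p$ is prime to $p$ and is at least $p^2/(p-1)^3$. Take $x=\Phi_{T\W}(\pi,t)^{\kappa_p}$, so that $m=\kappa_pp^f$. By Lemma \ref{rho},
\[\rho(T)<\frac{p^f}{p-1}\leq(1-1/p)^2m,\]
and Proposition \ref{exist} applies.
\end{proof}

\section{Ramification theory}\label{ram}
The second half of Theorem \ref{main} comes from the single word $\F\cdots\F$. We pass to a perfect residue field, in the spirit of Borger \cite{borger}, and use the following classical restrictions \cite{fontaine,marshall}. Analogous restrictions for ferocious extensions appear in \cite{wewers}.

Let $K'$ be a complete discretely valued field of characteristic $0$, with perfect residue field of characteristic $p$ and absolute ramification index $e$. Let $u_1<\cdots<u_n$ be the upper breaks of a totally ramified cyclic extension of $K'$ of degree $p^n$. Then for $1\leq j<n$,
\begin{equation}\label{classical}
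\begin{cases}
u_{j+1}=u_j+e&\mbox{if }u_j\geq e/(p-1),\\
pu_j\leq u_{j+1}\leq pe/(p-1)&\mbox{if }u_j<e/(p-1).
\end{cases}
\end{equation}

\begin{proposition}\label{converse}
Suppose that $[\overline K:\overline K^p]=p$, that $p\nmid e$ and that $n\geq2$. If the word $\F\cdots\F$ of length $n$ occurs over $K$, then $e>(p-1)p^{2n-2}$.
\end{proposition}
\begin{proof}
Let $L/K$ have this genome, let $\sigma$ generate its Galois group, and let $(\pi,t)$ be a frame of $K$. Since $[\overline K:\overline K^p]=p$, we have $\overline L=\overline K(\bar t^{1/p^n})$. Let $\tau\in L$ lift $\bar t^{1/p^n}$. Then $L=K(\tau)$, and the minimal polynomial $H(Z)$ of $\tau$ reduces to $Z^{p^n}-\bar t$. As $v(L^\times)=\bZ$, the numbers
\[s_j=v\bigl(\sigma^{p^{j-1}}(\tau)-\tau\bigr)\qquad(1\leq j\leq n)\]
are positive integers.

Let $\theta$ be a root of $H(Z)-\pi$. This polynomial has irreducible reduction, so $\pi$ is a uniformizer of $K(\theta)$. Embed $K(\theta)$ in a complete discretely valued field $K'$ with uniformizer $\pi$ and perfect residue field. The polynomial $H(Z+\theta)$ reduces to $Z^{p^n}$ and has constant term $\pi$, so it is Eisenstein over $K'$. Thus $K'(\tau)/K'$ is totally ramified and cyclic of degree $p^n$, with uniformizer $\tau-\theta$.

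Its lower breaks are $p^ns_j-1$. By \cite[Chapter IV, \S3]{serre}, its upper breaks are $u_j=m_j-1$, where
\[m_j=p^{n-j+1}s_j+\sum_{i<j}(p^{n-i+1}-p^{n-i})s_i.\]
Every $m_j$ is divisible by $p$, and $m_1\geq p^n$. Since $p\nmid e$, the first case of \eqref{classical} never arises. The second case gives $m_{j+1}\geq pm_j-(p-1)$, and so $m_{j+1}\geq pm_j$ by divisibility. Therefore
\[p^{2n-1}-1\leq u_n\leq\frac{pe}{p-1}.\]
Since $e$ is an integer, this forces $e\geq(p-1)p^{2n-2}$. Equality is excluded because $p\nmid e$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Application}\label{app}
Let $K$ be a two-dimensional local field of mixed characteristic, so that $\overline K$ is a Laurent series field over a finite field. Then $[\overline K:\overline K^p]=p$, and Theorem \ref{main} gives an exact formula.

\begin{corollary}
Let $K$ be a two-dimensional local field of mixed characteristic with $p\nmid e$ and $e>p-1$. Every word of length $n$ occurs over $K$ if and only if
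\[n\leq1+\left\lfloor\frac12\log_p\frac{e}{p-1}\right\rfloor.\]
\end{corollary}
\begin{proof}
The hypotheses ensure that $e/(p-1)$ is not a power of $p$, so the displayed inequality is equivalent to \eqref{bound}. It holds for $n=1$. Now apply Theorem \ref{main}.
\end{proof}

For example, this covers the standard field $k\{\{t\}\}$ for every finite tamely ramified extension $k/\bQ_p$ of ramification index greater than $p-1$.

\begin{thebibliography}{Wew14}

\bibitem[Alb35]{albert}
A.~A. Albert, \emph{On cyclic fields}, Trans. Amer. Math. Soc. \textbf{37} (1935), 454--462.

\bibitem[Bor04]{borger}
J.~M. Borger, \emph{Conductors and the moduli of residual perfection}, Math. Ann. \textbf{329} (2004), 1--30.

\bibitem[Del84]{deligne}
P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, pp.~119--157.

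\bibitem[FV02]{FV}
I.~B. Fesenko and S.~V. Vostokov, \emph{Local fields and their extensions}, second ed., Transl. Math. Monogr., vol.~121, Amer. Math. Soc., 2002.

\bibitem[Fon71]{fontaine}
J.-M. Fontaine, \emph{Groupes de ramification et repr\'esentations d'Artin}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 337--392.

\bibitem[Hat14]{hattori}
S.~Hattori, \emph{Ramification theory and perfectoid spaces}, Compos. Math. \textbf{150} (2014), 798--834.

\bibitem[Kur87]{kurihara}
M.~Kurihara, \emph{On two types of complete discrete valuation fields}, Compositio Math. \textbf{63} (1987), 237--257.

\bibitem[Mar71]{marshall}
M.~A. Marshall, \emph{Ramification groups of abelian local field extensions}, Canad. J. Math. \textbf{23} (1971), 271--281.

\bibitem[Mik74]{miki}
H.~Miki, \emph{On $\bZ_p$-extensions of complete $p$-adic power series fields and function fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{21} (1974), 377--393.

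\bibitem[Ser79]{serre}
J.-P. Serre, \emph{Local fields}, Grad. Texts in Math., vol.~67, Springer, 1979.

\bibitem[Sri24]{srimathy}
S.~Srimathy, \emph{Artin-Schreier-Witt lifts of purely inseparable extensions}, arXiv:2410.21612.

\bibitem[Tho05]{thomas}
L.~Thomas, \emph{Ramification groups in Artin-Schreier-Witt extensions}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 689--720.

\bibitem[VZ95]{VZ}
S.~V. Vostokov and I.~B. Zhukov, \emph{Some approaches to the construction of abelian extensions for $\mathfrak p$-adic fields}, Amer. Math. Soc. Transl. Ser. 2 \textbf{166} (1995), 157--174.

\bibitem[Wew14]{wewers}
S.~Wewers, \emph{Fiercely ramified cyclic extensions of $p$-adic fields with imperfect residue field}, Manuscripta Math. \textbf{143} (2014), 445--472.

\bibitem[Win83]{wintenberger}
J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

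\bibitem[XZ14]{XZ}
L.~Xiao and I.~Zhukov, \emph{Ramification of higher local fields, approaches and questions}, Algebra i Analiz \textbf{26} (2014), no.~5, 1--63.

\end{thebibliography}

\end{document}
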